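# Convergence of the flow equations for the Anderson Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Wegner's flow equations, without any truncation, diagonalize the weakly interacting Anderson Hamiltonian in the thermodynamic limit. On all states with excitation energy up to order $1/|U|$, the flowing Hamiltonian tends in operator norm to a free Hamiltonian plus the exact ground state energy. The error is $O(\ell^{-1/2})$. The flow truncated at second order stays within $O(|U|^3\log(1/|U|))$ of the exact flow for all $\ell$. The main tool is a general convergence theorem whose smallness hypothesis concerns low energies only.

## 1 Introduction

The flow equations of Wegner [1] are closely related to methods of Głazek and Wilson [2] and of Brockett [3]. They transform a Hamiltonian $H=H_0+W$ according to

$$\frac{dH}{d\ell}=[\eta,H],\qquad \eta=[H_0,H].\tag{1.1}$$

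For finite matrices a trace decreases along the flow, which forces $\eta$ to vanish as $\ell\to\infty$. For an infinite system of interacting electrons this argument fails. The trace does not exist, interactions among arbitrarily many particles are generated, and there is no gap to set a rate.

Kehrein and Mielke [4] applied the method to the Anderson model [5]. They dropped the newly generated terms, found the fixed points of the remaining equations, and tested some of the dropped terms for relevance. They left an estimate of the error as an open problem. The scheme was refined in [6]. Wang and Kehrein [7] later put the hybridization into $H_0$, worked to second order in $U$, and argued that $H(\infty)$ is free. These treatments have no error bounds.

The rigorous theory covers other situations. Bach and Bru [8] proved global existence for bounded operators, local existence for certain unbounded ones, and convergence in the Hilbert–Schmidt case. They also diagonalized quadratic boson Hamiltonians [9]. Drescher, Fischer and Uhrig [10] bounded truncation errors through the integrated norm of the neglected terms. Hastings [11] gave evidence that the flow of an interacting lattice system may have no thermodynamic limit. Botvich and Malyshev [12] showed that a weak local interaction leaves the dynamics of a Fermi gas unitarily equivalent to the free one. This does not say whether (1.1) finds such an equivalence. We know of no earlier proof that (1.1) converges for an interacting system with a Fermi sea.

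In the present paper we give such a proof for the Anderson model at weak interaction, in the setting of [7]. All generated terms are kept. The difficulty is that our bound on the effect of the interaction grows with the excitation energy, so that it is not small on the whole Fock space. We show that the high energy part of the Hamiltonian, whatever its flow may be, cannot spoil the convergence at low energies.

Section 2 describes the method and states the general theorem. Section 3 applies it to the symmetric and the asymmetric Anderson model. Section 4 estimates truncation errors. We then compare with the earlier results and summarize. Two longer derivations are given in the appendices.

## 2 The method

Let $H_0\ge0$ be self-adjoint and let $P_E$ be its spectral projection onto $(-\infty,E]$. For a bounded operator $X$ put

$$\tau_tX=e^{itH_0}Xe^{-itH_0},\qquad \delta X=[H_0,X],$$

$$T_sX=e^{-s\delta^2}X=(4\pi s)^{-1/2}\int e^{-t^2/4s}\,\tau_tX\,dt .$$

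We work in the algebra $\mathcal B$ of those $X$ for which $\tau_tX$ is norm continuous. The map $T_s$ preserves positivity and $T_s1=1$. Both $\delta$ and $T_s$ commute with multiplication by functions of $H_0$. In this section and in appendix A, $c$ and $C$ are absolute positive constants.

**Lemma 1.**

(a) $\|\delta^kT_sX\|\le C_ks^{-k/2}\|X\|$.

(b) Let $X=\Pi X\Pi'$, where $\Pi,\Pi'$ are spectral projections of $H_0$ onto intervals at distance $d>0$. Then $\|X\|\le\|\delta X\|/d$ and $\|T_sX\|\le e^{-sd^2}\|X\|$.

(c) Let $\chi$ be a smooth step function of fixed shape and width $d$. Then $\|[\chi(H_0),X]\|\le C\|\delta X\|/d$.

*Proof.* For (a), differentiate the Gaussian. For (b), let $\Pi$ belong to the upper interval. Then $X\mapsto e^{-\sigma H_0}Xe^{\sigma H_0}$ has norm at most $e^{-\sigma d}$ on such operators, and its integral over $\sigma>0$ inverts $\delta$. Shifting the contour in $T_s$ by $2isd$ gives the second bound. For (c), insert the Fourier representation of $\chi'$. ∎

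With $H(\ell)=H_0+W(\ell)$, equation (1.1) reads

$$\frac{dW}{d\ell}=-\delta^2W+[\eta,W],\qquad \eta=\delta W.\tag{2.1}$$

Let $W(0)\in\mathcal B$ be self-adjoint with $\|W(0)\|\le w$. By lemma 1(a), the Duhamel form of (2.1) is a contraction on $0<\ell\le c/w^2$ in the norm $\sup_\ell\max_{k\le4}\ell^{k/2}\|\delta^kW\|$. Hence there is a unique local solution, and

$$\|\delta^kW(\ell)\|\le Cw\,\ell^{-k/2}\qquad(k\le4,\ 0<\ell\le c/w^2).\tag{2.2}$$

The next lemma is modelled on the maximum principle for parabolic systems [13].

**Lemma 2.**

(a) Let $X$ be self-adjoint with $\delta^2X\in\mathcal B$, and let $dX/d\ell=-\delta^2X+AX+XA^\dagger+F$ with norm continuous $A,F$. If $X(\ell_0)\ge0$, then $X(\ell)\ge-e^{2\int\|A\|}\int\|F\|$. The integrals run from $\ell_0$ to $\ell$.

(b) Let $Q=1-P_E$ or $Q=1$, and let $0\le\varepsilon<1$. Along (2.1), the bottom of the spectrum of $\varepsilon H_0\pm QWQ$ on $\operatorname{Ran}Q$ decreases by at most $2\int\|\eta(1-Q)\|\,\|W(1-Q)\|\,d\ell$.

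*Proof.* In (a) we have $X(\ell+h)=e^{hA}(T_hX)e^{hA^\dagger}+hF+o(h)$, and $T_h$ preserves lower bounds. The resulting differential inequality for the bottom of the spectrum gives the claim.

In (b) put $W_Q=QWQ$ and $\eta_Q=\delta W_Q$. Then $W_Q$ obeys (2.1) with the additional term $F=Q\eta(1-Q)WQ-QW(1-Q)\eta Q$. Let $X=\varepsilon H_0\pm W_Q$. Since $T_sH_0=H_0$ and $[\eta_Q,H_0]=-\delta^2W_Q$, we find

$$X(\ell+h)=e^{h\eta_Q}\big(T_{(1\mp\varepsilon)h}X\big)e^{-h\eta_Q}\pm hF+o(h).$$

The remainder is small in norm, because $X$ changes only by bounded operators. The conjugation is unitary, so only $F$ can lower the bottom of the spectrum. ∎

The case $Q=1$, $\varepsilon=0$ gives $\|W(\ell)\|\le w$. The solution therefore exists for all $\ell$. Since $\|\eta\|$ is integrable at $0$, the equation $d\mathcal U/d\ell=\eta\,\mathcal U$, $\mathcal U(0)=1$, defines unitaries with $H(\ell)=\mathcal UH(0)\mathcal U^\dagger$.

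We can now state the convergence theorem. We write $x_+=\max(x,0)$.

**Theorem 1.** *Let $\|W(0)\|\le w$ and $0<\kappa\le c$. Suppose that*

$$\big\|(e^{itH(0)}e^{-itH_0}-1)P_{E_*}\big\|\le\kappa\quad\text{for all }t\ge0.\tag{2.3}$$

*Put $E=E_*-14w/\kappa$. Then for all $\ell>0$*

$$\pm W(\ell)\le C\kappa\big((H_0-E)_++\ell^{-1/2}\big),\tag{2.4}$$

$$\|WP_E\|\le C\kappa\,\ell^{-1/2},\qquad\|\eta P_E\|\le C\kappa\,\ell^{-1},\qquad\|[\eta,W]P_E\|\le C\kappa^2\ell^{-3/2}.\tag{2.5}$$

No assumption is made on the type of the spectrum. Above $E_*$ we use only the bound $w$.

The proof is in appendix A. It follows an operator $V$ that intertwines $H_0$ and $H(\ell)$ at low energies. This operator obeys the harmonic map heat equation [14] for the curve $t\mapsto\tau_tV$. Lemma 2(a) keeps $V$ close to $1$, and the smoothing of the heat equation then makes $W$ decay. Lemma 2(b) keeps the high energy part below a linear barrier. Each time $\ell$ grows by a factor 4 we give up a strip of energies, and the widths of these strips are summable.

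## 3 Flow equations for the Anderson model

### 3.1 The flow equations

Let $H_0$ be the Anderson Hamiltonian with $U=0$. It contains the band, the hybridization and an impurity level $\tilde\epsilon_d$. We normal order it with respect to its own Fermi sea $\Omega$, with $\epsilon_F=0$. Band modes that do not couple to the impurity are omitted. In the thermodynamic limit

$$H_0=\sum_\sigma\int\epsilon:\!c^\dagger_\sigma(\epsilon)c_\sigma(\epsilon)\!:d\epsilon,\qquad d_\sigma=\int\sqrt{\rho(\epsilon)}\,c_\sigma(\epsilon)\,d\epsilon,$$

where $\rho$ is the impurity spectral density at $U=0$. The Hilbert space is the Fock space of particles and holes, so $H_0\ge0$. Put $d_\sigma(t)=\tau_td_\sigma$ and $G(t)=\{d_\sigma(t),d_\sigma^\dagger\}=\int\rho(\epsilon)e^{-i\epsilon t}d\epsilon$. We fix a unit of energy and assume

$$\mu=\int(1+|t|)\,|G(t)|\,dt<\infty.\tag{3.1}$$

This holds for a wide flat band, where $|G(t)|=e^{-\Gamma|t|}$. It also holds for finite bands if $\rho$ is smooth and there are no bound states. From now on constants may depend on $\mu$.

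Let $n_\sigma=d^\dagger_\sigma d_\sigma$, $n=n_++n_-$ and $n_d=\langle\Omega,n_\sigma\Omega\rangle$. The Anderson Hamiltonian with bare level $\epsilon_d=\tilde\epsilon_d+\lambda$ is

$$H=H_0+W(0),\qquad W(0)=Un_+n_-+\lambda n.\tag{3.2}$$

The generator in (1.1) is built from the fixed operator $H_0$, as in [7]. The flow of the band energies vanishes in the thermodynamic limit [6, 7].

**Theorem 2.** *There is a real analytic function $\lambda(U)=-n_dU+O(U^2)$, defined for $|U|\le c$, with the following properties. The Hamiltonian (3.2) with $\lambda=\lambda(U)$ has a ground state, with energy $E_g$. For every $E\ge0$ with $|U|(1+E)\le c$ and all $\ell>0$, the solution of (1.1) satisfies*

$$\big\|(H(\ell)-H_0-E_g)P_E\big\|\le C\,|U|(1+E)\,\ell^{-1/2}.\tag{3.3}$$

*More generally, (2.4) and (2.5) hold for $W(\ell)-E_g$ with $\kappa=|U|(1+E)$. If $\rho$ is even, one may take $\lambda=-U/2$.*

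Thus $\tilde\epsilon_d$ is a renormalized level. To first order it equals $\epsilon_d+n_dU$, as in [4]. The rest of this section verifies (2.3).

### 3.2 Expansion of the dynamics

Put $g_s=e^{isH}e^{-isH_0}$ and $u=|U|+|\lambda|$. For $X=n_+n_-$ or $X=n$,

$$g_s^\dagger Xg_s=\sum_{k\ge0}(-i)^k\int_{0<t_1<\dots<t_k<s}[\tau_{t_k}W(0),[\dots[\tau_{t_1}W(0),X]\dots]].\tag{3.4}$$

We estimate this series by trees, following [12]. Let $t_0=0$. The $i$-th commutator replaces one field with time $t_{p(i)}$, $p(i)<i$, by one or three fields with time $t_i$. It yields a factor of modulus at most $u|G(t_i-t_{p(i)})|$. For each map $p$ we obtain at most $2\cdot8^k$ products of at most $2k+4$ fields.

We have $1+t_k\le\prod_i(1+|t_i-t_{p(i)}|)$. Summing over the $k!$ orderings of the times and using that there are $(k+1)^{k-1}$ labelled trees, we get

$$\sum_p\int_{0<t_1<\dots<t_k}(1+t_k)\prod_i|G(t_i-t_{p(i)})|\le\frac{(k+1)^{k-1}}{k!}\mu^k\le(e\mu)^k.\tag{3.5}$$

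Next we normal order each product. A product of $\nu$ fields gives at most $2^\nu$ terms. Each coefficient is, up to sign, the expectation value of a product of fields, and so has modulus at most 1.

The number of electrons of each spin is conserved. The quadratic terms are therefore of the form

$$:\!d_\sigma^\dagger(t)d_\sigma(t')\!:\;=\;:\!n_\sigma\!:+:\!(d_\sigma^\dagger(t)-d_\sigma^\dagger)d_\sigma(t')\!:+:\!d_\sigma^\dagger(d_\sigma(t')-d_\sigma)\!:.$$

Finally we average the expansion with its adjoint and with its spin reversed copy. The result is

$$g_s^\dagger Xg_s=\text{constant}+\gamma_s(X):\!n\!:+\,R_s(X),\tag{3.6}$$

with real $\gamma_s(X)$. The remainder $R_s(X)$ consists of normal ordered monomials of two types:

- (α) monomials in $\nu\ge4$ fields;
- (β) quadratic monomials in which one factor is $d_\sigma(t)-d_\sigma$ or its adjoint, with $0\le t\le t_k$.

The dependence on $s$ enters only through the restriction $t_k<s$. For small $u$, (3.5) shows that $\gamma_s$ has a limit $\gamma_\infty$, that this limit is analytic in $U$ and $\lambda$, and that

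$$\int_0^\infty|\gamma_s-\gamma_\infty|\,ds\le C,\qquad\gamma_\infty(n)=1+O(u),\qquad\gamma_\infty(n_+n_-)=n_d+O(u).\tag{3.7}$$

The following lemma is proved in appendix B.

**Lemma 3.** For every bounded interval $J$ and every monomial $Y$ as above, the norm of

$$(1+H_0)^{-1/2}\int_J\tau_vY\,dv\,(1+H_0)^{-1/2}$$

is at most $C^\nu$ for type (α) and at most $C(1+t)$ for type (β).

Together with (3.5) it gives, for small $u$,

$$\sup_{t\ge0}\Big\|(1+H_0)^{-1/2}\int_0^t\tau_{t-s}R_s(X)\,ds\,(1+H_0)^{-1/2}\Big\|\le C.\tag{3.8}$$

Indeed, for fixed $t_1,\dots,t_k$ the variable $s$ runs over an interval. The only term not controlled in this way is $:\!n\!:$. We choose $\lambda(U)$ so that its limiting coefficient vanishes for the operator

$$X_U=\frac{dW(0)}{dU}=n_+n_-+\lambda'(U)\,n .$$

### 3.3 The symmetric case

Let $\rho$ be even and $\lambda=-U/2$. The particle hole transformation leaves $H_0$, $\Omega$, $W(0)$ and $X_U$ invariant. It preserves the types (α) and (β) and reverses the sign of $:\!n\!:$. Averaging (3.6) over this transformation gives $\gamma_s(X_U)=0$ for all $s$.

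### 3.4 The asymmetric case

In general we define $\lambda(U)$ by

$$\lambda'=-\gamma_\infty(n_+n_-)/\gamma_\infty(n),\qquad\lambda(0)=0.$$

By (3.7) this equation has an analytic solution $\lambda=-n_dU+O(U^2)$ for $|U|\le c$. Along it, $\gamma_\infty(X_U)=0$.

For the wide band, $\mu$ does not depend on $\tilde\epsilon_d$. By dominated convergence $\lambda$ is continuous in $\tilde\epsilon_d$, and $|\lambda|\le C|U|$. Hence $\tilde\epsilon_d+\lambda$ takes every real value. Theorem 2 therefore covers the wide band model with $|U|\le c\Gamma$ and arbitrary bare level.

### 3.5 Proof of theorem 2

Differentiation along $\lambda(U)$ gives

$$\frac{dg_t}{dU}=ig_t\int_0^t\tau_{t-s}(g_s^\dagger X_Ug_s)\,ds.$$

The constant in (3.6) is absorbed in a phase, $\hat g_t=e^{-i\theta_t}g_t$. By (3.7) and (3.8),

$$\frac{d\hat g_t}{dU}=i\hat g_tK_t,\qquad\|(1+H_0)^{-1/2}K_t(1+H_0)^{-1/2}\|\le C,$$

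uniformly in $t$. We also have $\|g_tH_0g_t^\dagger-H_0\|\le2\|W(0)\|\le C|U|$. This has two consequences:

$$\|(1+H_0)^{1/2}g_t^\dagger P_E\|^2\le C(1+E),\qquad\|\delta g_t\|\le C|U|.$$

Integrating over $U$, the first bound gives $\|P_E(\hat g_t-1)P_E\|\le C|U|(1+E)$ for all $E\ge0$. By lemma 1(b), the second gives $\|(1-P_{E+1})g_tP_E\|\le C|U|$. Hence

$$\|(\hat g_t-1)P_E\|\le C|U|(1+E).\tag{3.9}$$

It remains to identify the phase. Applied to $\Omega$, (3.9) gives $\|e^{itH}\Omega-e^{i\theta_t}\Omega\|\le\kappa_0=C|U|$. Thus $|\langle\Omega,e^{itH}\Omega\rangle|^2\ge1-\kappa_0^2$ for all $t\ge0$.

By Wiener's theorem, the time average of the left hand side is the sum of the squared weights of the atoms of the spectral measure of $\Omega$. Some eigenvalue $E_g$ therefore carries weight at least $1-\kappa_0^2$. It follows that $|e^{i\theta_t}-e^{itE_g}|\le3\kappa_0$. Since $\|H\Omega\|\le C|U|$, also $|E_g|\le C|U|$.

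So (2.3) holds for $H-E_g$ with $E_*=E+14$ and $\kappa=C|U|(1+E)$. We take $C$ so large that $\kappa\ge w=\|W(0)-E_g\|$. Subtracting a constant does not affect the generator, and theorem 1 yields the stated bounds.

Finally, (2.4) with $E=0$ gives $H(\ell)-E_g\ge-C|U|\ell^{-1/2}$. All $H(\ell)$ have the same spectrum, so $E_g$ is the ground state energy. ∎

## 4 Relevant and irrelevant operators

In [4] the generated terms were classified one at a time, according to their behaviour for large $\ell$. Theorem 2 treats all of them together. On low energy states their sum, including the original interaction, tends to the constant $E_g$. We now estimate what is lost by neglecting them.

Write $W(0)=UW_1+U^2W_2+O(U^3)$. The flows truncated at first and at second order in $U$ are

$$W^{(1)}(\ell)=U\,T_\ell W_1,$$

$$W^{(2)}(\ell)=T_\ell(UW_1+U^2W_2)+\int_0^\ell T_{\ell-s}[\delta W^{(1)}(s),W^{(1)}(s)]\,ds.$$

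They contain at most two-particle and three-particle terms, respectively.

**Theorem 3.** *Fix $E\ge0$. For $|U|(2+E)\le c$,*

$$\sup_{\ell\ge0}\|(W-W^{(1)})P_E\|\le C_EU^2,\qquad\sup_{\ell\ge0}\|(W-W^{(2)})P_E\|\le C_E|U|^3\log(1/|U|).$$

*Proof.* Now let $u=|U|$, $P=P_E$ and $P'=P_{E+1}$. Put $N=[\eta,W]$, $\eta^{(1)}=\delta W^{(1)}$ and $R=W-W^{(1)}$. By (2.2) and theorem 2,

$$\|N(s)P'\|\le C_Eu^2\min(s^{-1/2},s^{-3/2}).$$

Since $R(s)=T_s(O(u^2))+\int_0^sT_{s-s'}N(s')\,ds'$, the first claim follows.

For $1\le s\le s_1=c/u^2$, the same formula, lemma 1, (2.2) and theorem 2 give the following bounds, up to factors $C_E$. For the entry $\|\eta^{(1)}P'\|$ we use $\eta^{(1)}=\eta-\delta R$.

| $X$ | $\Vert X\Vert$ | $\Vert XP'\Vert$ | $\Vert(1-P')XP\Vert$ |
|---|---|---|---|
| $W-E_g$ | $u$ | $us^{-1/2}$ | $us^{-1}$ |
| $\eta^{(1)}$ | $us^{-1/2}$ | $us^{-1}$ | $ue^{-s/2}$ |
| $R$ | $u^2s^{1/2}$ | $u^2$ | $u^2s^{-3/2}$ |
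| $\delta R$ | $u^2$ | $u^2s^{-1/2}$ | $u^2s^{-3/2}$ |

Let $N^{(1)}=[\eta^{(1)},W^{(1)}]$. Then $N-N^{(1)}=[\delta R,W-E_g]+[\eta^{(1)},R]$. We estimate each product by

$$\|XYP\|\le\|XP'\|\,\|YP'\|+\|X\|\,\|(1-P')YP\|.$$

This gives $\|(N-N^{(1)})P\|\le C_Eu^3/s$ for $1\le s\le s_1$. For $s\le1$, (2.2) gives the bound $Cu^3s^{-1/2}$.

The operator $N^{(1)}/U^2$ does not depend on $U$. Letting $U\to0$ at fixed $s\ge1$, we see that $N^{(1)}$ inherits from $N$ the bound $\|N^{(1)}P\|\le C_Eu^2s^{-3/2}$. We use this for $s\ge s_1$. Integration over the three ranges gives $\int_0^\infty\|(N-N^{(1)})P\|\,ds\le C_Eu^3\log(1/u)$, which proves the second claim. ∎

## 5 Discussion

In [4] the interaction belongs to the diagonal part and the hybridization is eliminated. The non-interacting fixed point is then unstable. Here the hybridization belongs to $H_0$, and the non-interacting Hamiltonian attracts the exact flow. The two statements refer to different generators. Ours matches the numerical renormalization group [15], where the flow of the model ends at a Fermi liquid fixed point.

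Wang and Kehrein [7] obtained a free final Hamiltonian at second order in $U$, after discarding the energy-diagonal interaction terms. Theorem 2 proves this conclusion at low energies for the full equations, with a rate. Theorem 3 gives an error estimate of the kind asked for in [4], for the generator used here. Its uniformity in $\ell$ is not a consequence of ordinary iteration, since (2.2) controls that only up to $\ell\sim U^{-2}$.

Our results have three limitations. They require small $|U|$, so they do not reach the Kondo regime and do not justify the particular truncated equations of [4, 6]. Above energies of order $1/|U|$ we have only (2.4) and the bound $\|W(\ell)\|\le\|W(0)\|$. Finally, we prove convergence of $H(\ell)$, but not of the unitaries $\mathcal U(\ell)$.

## 6 Conclusions

The untruncated flow equations diagonalize the weakly interacting Anderson Hamiltonian at low energies, although the system is infinite and gapless. The first and second order truncations are accurate uniformly in the flow parameter.

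The model enters only through condition (2.3). The same conclusion therefore holds for any bounded perturbation in $\mathcal B$ whose dynamics stays close to the free one on a large enough low energy subspace. An extension to large $U$ would need a replacement for this condition.

## Appendix A. Derivation of theorem 1

Throughout, $\Lambda(s)=s^{-1/2}$.

### A.1 Operator bounds from a form bound

Fix $E_c$ and $x>0$. Put $y_m=2^mx$, $\Pi_0=P_{E_c+x}$ and $\Pi_m=P_{E_c+y_m}-P_{E_c+y_{m-1}}$ for $m\ge1$. For a block $(m,n)$ let $y_<$ and $y_>$ be the smaller and the larger of $y_m,y_n$. We call the block *far* if $|m-n|\ge2$. Its two intervals then have distance at least $y_>/4$.

For $a=1,2,3$, let $|X|_a$ be the smallest number such that

$$\|\Pi_mX\Pi_n\|\le|X|_a\,y_<^4\,y_>^{a-4}\quad\text{for all }m,n.$$

Summation of geometric series gives

$$|XY|_{a+b}\le C|X|_a|Y|_b\quad(a+b\le3),\qquad\|X\Pi_n\|\le C|X|_a\,y_n^a.\tag{A.1}$$

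If $x$ changes by a factor of at most 2, each new interval is covered by at most three old ones. The norms then change by a bounded factor. Lemma 1(b) gives

$$|X|_2\le C\big(x^{-2}\|X\|+x^{-4}\|\delta^2X\|\big).\tag{A.2}$$

**Lemma 4.** Let $0<\theta\le c$ and suppose that

$$\pm W(s)\le\theta\big((H_0-E_c)_++\Lambda(s)\big)\quad\text{for }0<s\le\ell.$$

Fix such an $s$. Put $x=\Lambda=\Lambda(s)$ and $P=P_{E_c}$, and let $V$ be a contraction with $\delta V=-W(s)V$. Then

$$|W|_1+|\eta|_2\le C\theta,\qquad\|\Pi_mV\Pi_0\|\le8^{1-m}.\tag{A.3}$$

Consequently, by (A.1),

$$\begin{aligned}\|WP\|+\|WVP\|&\le C\theta\Lambda,&\|\eta P\|&\le C\theta\Lambda^2,\\ \|W^2P\|+\|W^2VP\|&\le C\theta^2\Lambda^2,&\|\eta WP\|+\|W\eta P\|&\le C\theta^2\Lambda^3.\end{aligned}\tag{A.4}$$

*Proof.* Let $f(s)=|\eta(s)|_2$, computed with $x=\Lambda(s)$. The form bound implies

$$\|\Pi_mW(s')\Pi_n\|\le3\theta y_>\qquad(s/2\le s'\le s).\tag{A.5}$$

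Using lemma 1(b) on the far blocks and (A.5) on the others, we get $|W|_1\le C(\theta+f)$. Hence $|[\eta,W]|_3\le Cf(\theta+f)$.

We now estimate the blocks of $\eta(s)$. If $m,n\ge1$ and $|m-n|\le1$, both intervals lie in one of length $y_>$. Then (A.5) gives $\|\Pi_m\eta\Pi_n\|\le3\theta y_>^2$.

On all other blocks, lemma 1 bounds $\delta T_\sigma$ by $C\sigma^{-1/2}e^{-\sigma y_>^2/32}$ for $\sigma\le s$. For the three blocks that are not far, the exponential is bounded below. We use

$$\eta(s)=\delta T_{s/2}W(s/2)+\int_{s/2}^s\delta T_{s-s'}[\eta,W](s')\,ds'.$$

By (A.5), the first term is at most $C\theta\Lambda y_>e^{-y_>^2/64\Lambda^2}\le C\theta\Lambda^4/y_>^2$. In the second term the integration gains a factor $C/y_>$. Thus

$$f(s)\le C_1\theta+C_1\bar f(\theta+\bar f),\qquad\bar f=\sup_{s/2\le s'\le s}f(s').\tag{A.6}$$

By (2.2) and (A.2), $f(s)\to0$ as $s\to0$. By (A.2) and the equivalence of the norms, $f(s')\le Cf(s)+o(1)$ as $|s-s'|\to0$, locally uniformly. So if $f\le2C_1\theta$ on an initial interval, then $f\le C\theta$ slightly beyond it. For small $\theta$, (A.6) restores $f\le2C_1\theta$ there. This proves the first bound in (A.3).

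Let $a_m=\|\Pi_mV\Pi_0\|\le1$. For $m\ge2$, lemma 1(b) and $\delta V=-WV$ give

$$a_m\le C\theta\Big(\sum_{n\le m}16^{\,n-m}a_n+\sum_{n>m}8^{\,m-n}a_n\Big).$$

Multiply by $\omega_m=\min(8^m,L)$ with finite $L$. For small $\theta$ we obtain $\omega_ma_m\le\frac12\sup_n\omega_na_n$ for $m\ge2$. Hence the supremum is at most 8. Now let $L\to\infty$. ∎

### A.2 The intertwining operator

Write $P_*=P_{E_*}$. Let $\bar V$ be a weak limit point, for $T\to\infty$, of

$$\frac1T\int_0^Te^{itH(0)}e^{-itH_0}P_*\,dt.$$

Then $e^{itH(0)}\bar V=\bar Ve^{itH_0}$ and $\|\bar V-P_*\|\le\kappa$. The operator $\bar V^\dagger\bar V$ commutes with $H_0$ and lies between $(1-\kappa)^2P_*$ and $P_*$. The partial isometry $V(0)$ in the polar decomposition of $\bar V$ therefore also intertwines, and $\|V(0)-P_*\|\le2\kappa$.

Put $V(\ell)=\mathcal U(\ell)V(0)$. Then

$$V^\dagger V=P_*,\qquad\delta V=-WV,\qquad\frac{dV}{d\ell}=\eta V=-\delta^2V+W^2V.\tag{A.7}$$

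We shall use an identity for $Z=e^{ir}V$ with real $r$. If $P\le P_*$ is a spectral projection of $H_0$ and $\chi=P\chi$, then $Z^\dagger Z\chi=\chi$ gives

$$P(Z-Z^\dagger)\chi=D\,P(Z-1)\chi+PZ^\dagger(1-P)Z\chi,\qquad D=P(1+Z^\dagger)P.\tag{A.8}$$

If $\|P(Z-1)P\|\le1$, then $D$ is invertible on $\operatorname{Ran}P$ with $\|D^{-1}\|\le1$.

### A.3 The induction

Let $\varepsilon=M\kappa$. We first choose $M\ge5$ large and then $\kappa$ small. The constants $C$ below do not depend on $M$. Put

$$\Lambda_j=2^{-j}w/\varepsilon,\quad\ell_j=\Lambda_j^{-2},\quad K_j=2^{j/2}M,\quad E_0=E_*,\quad E_{j+1}=E_j-4K_j\Lambda_j.$$

Then $E_j\ge E_*-14w/\kappa=E$ for all $j$. With $P=P_{E_j}$ and $Q=1-P$ we prove three statements.

**(I)** $\|W(\ell_j)P\|\le\varepsilon\Lambda_j$ and $\pm QW(\ell_j)Q\le\varepsilon(H_0-E_j+\Lambda_j)Q$.

**(II)** $\pm W(s)\le\varepsilon(H_0-E_j)_++9\varepsilon\Lambda(s)$ for $0<s\le\ell_j$.

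**(III)** At $\ell_j$, $\|P(V-1)P\|\le\frac14$ and $\pm P(\operatorname{Im}V)P\le\beta_j\,P(\operatorname{Re}V)P$.

Here $\beta_0=4\kappa$ and $\beta_{j+1}=\beta_j+C\varepsilon^2/K_j$. For small $\kappa$, all $\beta_j\le5\kappa$.

For $j=0$, (I) and (II) follow from $\|W\|\le w=\varepsilon\Lambda_0$. By (A.7), $\|V(\ell_0)-P_*\|\le2\kappa+w^2\ell_0\le3\kappa$, which gives (III).

Now assume the statements for $j$. Write $\Lambda=\Lambda_j$, $K=K_j$ and $d=K\Lambda$. Let $s$ range over $[\ell_j,\ell_{j+1}]$, an interval of length $3/\Lambda^2$.

*Step 1: the barrier.* As long as (II) continues to hold with 10 in place of 9, lemma 4 applies with $E_c=E_j$ and $\theta=10\varepsilon$. Duhamel's formula and (A.4) give

$$\|W(s)P\|\le\varepsilon\Lambda+C\varepsilon^2\Lambda\le\tfrac32\varepsilon\Lambda.$$

Lemma 2(b) and (A.4) give $\pm QW(s)Q\le\varepsilon(H_0-E_j+\frac32\Lambda)Q$. Since $\|W-QWQ\|\le2\|WP\|$,

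$$\pm W(s)\le\varepsilon(H_0-E_j)_++\tfrac92\varepsilon\Lambda.\tag{A.9}$$

As $\Lambda\le2\Lambda(s)$, this restores the constant 9. By continuity, (A.9) and lemma 4 hold on the whole interval. This proves (II) for $j+1$.

*Step 2: the sector condition.* By (A.4) and (A.7), $\|P(V(s)-1)P\|\le\frac14+C\varepsilon^2\le\frac12$.

Let $\chi=\chi(H_0)$ be a smooth step, equal to 1 below $E_j-2d$ and to 0 above $E_j-d$. By lemma 1(b) and (A.4), $\|QV\chi\|\le C\varepsilon/K$. Put

$$r=\arctan\beta_j,\qquad Z=e^{-ir}V,\qquad Y=\tfrac i2(Z-Z^\dagger),\qquad X=\chi Y\chi.$$

Then $Y=\sin r\operatorname{Re}V-\cos r\operatorname{Im}V$, so $X(\ell_j)\ge0$ by (III). From (A.7),

$$\frac{dX}{ds}=-\delta^2X+\Big(\tfrac i2\chi W^2(Z-1)\chi+\text{h.c.}\Big).$$

Insert $P+Q$ to the right of $W^2$. The part with $Q$ is $O(\varepsilon^3\Lambda^2/K)$. In the part with $P$ we use (A.8). This gives

$$\tfrac i2\chi W^2(Z-1)\chi=\chi AY\chi+O(\varepsilon^3\Lambda^2/K),\qquad A=PW^2P\,D^{-1}.$$

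By (A.4), $\|\delta D\|\le C\varepsilon\Lambda$, $\|A\|\le C\varepsilon^2\Lambda^2$ and $\|\delta A\|\le C\varepsilon^2\Lambda^3$. Lemma 1(c) gives $\|[\chi,A]\|\le C\varepsilon^2\Lambda^2/K$. Therefore

$$\frac{dX}{ds}=-\delta^2X+AX+XA^\dagger+O(\varepsilon^2\Lambda^2/K).$$

Lemma 2(a) yields $X(s)\ge-C\varepsilon^2/K$. The same argument applies to $Z=e^{ir}V$ and $Y=-\frac i2(Z-Z^\dagger)$.

Let $P'=P_{E_j-2d}$. Since $P'(\operatorname{Re}V)P'\ge\frac12P'$, we conclude that

$$\pm P'(\operatorname{Im}V(s))P'\le\beta_{j+1}\,P'(\operatorname{Re}V(s))P'.\tag{A.10}$$

*Step 3: $V$ remains close to 1.* Let $P''=P_{E_j-3d}$. By (A.10), $\|P'(V-V^\dagger)P'\|\le10\kappa$. By lemma 1(b), $\|(1-P')VP''\|\le C\varepsilon/K\le C\kappa$. Apply (A.8) with $r=0$ and with $P',P''$ in place of $P,\chi$. We obtain

$$\|(V(s)-1)P''\|\le C\kappa.\tag{A.11}$$

Together with (A.10) this proves (III) for $j+1$.

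*Step 4: decay of $W$.* Duhamel's formula for (A.7) reads

$$\delta V(\ell_{j+1})P''=\delta T_{3/\Lambda^2}\big((V(\ell_j)-1)P''\big)+\int_{\ell_j}^{\ell_{j+1}}\delta T_{\ell_{j+1}-s}(W^2VP'')\,ds.$$

By lemma 1(a), (A.4) and (A.11), its norm is at most $C(\kappa+\varepsilon^2)\Lambda$.

At $\ell_{j+1}$ we write $WP''=-\delta V\,P''-W(V-1)P''$. Taking the geometric mean of (A.3) and (A.11) gives $\|\Pi_m(V-1)P''\|\le C\sqrt\kappa\,8^{-m/2}$. Since $\|W\Pi_m\|\le C\varepsilon2^m\Lambda$, the sum over $m$ converges. Hence

$$\|W(\ell_{j+1})P''\|\le C(\kappa+\varepsilon^2+\varepsilon\sqrt\kappa)\Lambda\le\varepsilon\Lambda/8.\tag{A.12}$$

The last inequality holds for $M$ large and $\kappa$ small. It gives the first part of (I) for $j+1$.

*Step 5: the new barrier.* Let $Q''=1-P''$. On $\operatorname{Ran}Q''$ we have $H_0-E_{j+1}\ge(H_0-E_j)_++d$, and $d\ge5\Lambda$. By (A.9), $\pm Q''WQ''\le\varepsilon(H_0-E_{j+1})Q''$. By (A.12), $\|W-Q''WQ''\|\le\varepsilon\Lambda_{j+1}$ at $\ell_{j+1}$. Thus

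$$\pm W(\ell_{j+1})\le\varepsilon(H_0-E_{j+1})_++\varepsilon\Lambda_{j+1},$$

which gives the second part of (I).

The induction is complete. Statement (II) for all $j$ yields (2.4). Lemma 4 with $E_c=E$ then yields (2.5). ∎

## Appendix B. Derivation of lemma 3

Each field has the form $b(f)+b^\dagger(f')$, where $b$ annihilates a particle or a hole of energy $k>0$. The functions $f,f'$ have norm at most 1. They are bounded by a constant, since $\rho\le\mu/2\pi$.

A monomial of type (α) is a sum of $2^\nu$ products of creators followed by annihilators. Divide the energies into shells $2^j\le k<2^{j+1}$, $j\in\mathbb Z$. By the fermionic bound $\|b(f)\|=\|f\|$, a factor restricted to $k<2^{j+1}$ has norm at most $m_j=\min(1,C2^{j/2})$.

We sort the product of the creators according to the highest shell $j$ that occurs and the first factor lying in it. For each $j$ this gives at most $\nu$ products. We do the same for the annihilators, with highest shell $j'$. Let $L$ be the least integer with $2^L\ge4\nu$.

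*Terms with $j>j'+L$, or without annihilators.* For fixed $j$, the sum over $j'$ restricts all annihilators to $k<2^{j-L}$. Each resulting product $Z$ raises the energy by at least $2^{j-1}$. Estimating it factor by factor gives

$$\|e^{-\sigma H_0}Ze^{\sigma H_0}\|\le m_j^\nu\,e^{-\sigma2^{j-1}}\qquad(\sigma\ge0).$$

Integration over $\sigma$ shows that $Z=\delta Z'$ with $\|Z'\|\le2^{1-j}m_j^\nu$. Hence $\|\int_J\tau_vZ\,dv\|\le2^{2-j}m_j^4$, which is summable over $j\in\mathbb Z$. The terms with creators and annihilators interchanged are treated in the same way.

*Terms with $|j-j'|\le L$.* Here we use a smoothness estimate of the type introduced by Kato [16]. Let $h_j$ be the part of $H_0$ belonging to shell $j$. If $f$ is supported in that shell, Plancherel's theorem gives

$$\int\|\tau_v(b(f))\varphi\|^2dv\le2\pi\sup|f|^2\;2^{-j}\langle\varphi,h_j\varphi\rangle.$$

Anticommute the distinguished creator to the far left and the distinguished annihilator to the far right. At least two other factors remain, and we bound them in norm. By the Schwarz inequality in $v$, the matrix element of the time integral between $\varphi'$ and $\varphi$ is at most

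$$C\,2^{-(j+j')/2}\,m_{\max(j,j')}^2\,\langle\varphi',h_j\varphi'\rangle^{1/2}\langle\varphi,h_{j'}\varphi\rangle^{1/2}.$$

The prefactor is at most $C\sqrt\nu$. The sum over $j,j'$ is therefore at most $C\sqrt\nu\,(2L+1)\|H_0^{1/2}\varphi'\|\,\|H_0^{1/2}\varphi\|$. Collecting the combinatorial factors gives the bound $C^\nu$.

For type (β), the function belonging to $d_\sigma(t)-d_\sigma$ carries an additional factor of modulus at most $\min(2,tk)$. Below the energy $2^{j+1}$ this is at most $C(1+t)m_j^2$. It replaces the two missing fields in both estimates, and we obtain the bound $C(1+t)$. ∎
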